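\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\maxconv}{\textsc{MaxConv}\xspace}
\newcommand{\minconv}{\textsc{MinConv}\xspace}
\newcommand{\maxconvupper}{\textsc{MaxConv UpperBound}\xspace}
\newcommand{\superadd}{\textsc{SuperAdditivity Testing}\xspace}
\newcommand{\knapsack}{\textsc{0/1 Knapsack}\xspace}
\newcommand{\uknapsack}{\textsc{Unbounded Knapsack}\xspace}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{A short proof of the equivalence of knapsack\\ and $(\min,+)$-convolution}
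\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Mucha, W\k{e}grzycki and W\l{}odarczyk proved that five problems are subquadratically equivalent: $(\min,+)$-convolution, its decision version, superadditivity testing, unbounded knapsack and 0/1 knapsack. The hard step is the reduction from 0/1 knapsack to convolution. Their proof of it uses color coding, and a recent derandomization by Chan uses discrepancy theory.

We give a short, self-contained proof of the whole equivalence. For the hard step, we split the items into groups by one explicit rule, run the textbook dynamic program on each group, and convolve the results. There is no randomness and no recursion, and the analysis consists of two counting arguments. We also shorten three of the other four reductions. All five are deterministic, so the equivalence follows for both deterministic and randomized algorithms.
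\end{abstract}

\section{Introduction}

\subsection{Equivalences in P}

Fine-grained reductions sort polynomially solvable problems into classes within which an improvement for one problem improves them all. Cygan et al.~\cite{cmww} identified such a class around $(\min,+)$-convolution (\minconv) and showed that it contains the knapsack problem. Part of this result was found independently by K\"unnemann et al.~\cite{kps}.

For years, the equivalence served mainly as evidence that knapsack needs quadratic time. Alman and Vassilevska Williams~\cite{avw} have now given a truly subquadratic algorithm for \minconv on polynomially bounded integers. The reductions remain necessary, since they are what carries this algorithm over to knapsack. We make no use of~\cite{avw}.

\subsection{From knapsack to \minconv}

Suppose that we know the best value for every capacity in each of two disjoint sets of items. A single convolution then gives the same information for their union. With a truly subquadratic convolution algorithm, we can afford $t^{\delta}$ such merges, where $t$ is the capacity and $\delta>0$ is small. It is therefore enough to divide the items into $t^\delta$ groups on which dynamic programming needs far fewer than $t$ states for a typical item.

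We show that such groups can be written down directly. The few most valuable items of each weight are grouped by their weight modulo a fixed number, so that few sums are attainable within a group. The other items are dealt out cyclically in order of value, so that an optimal solution takes little weight from each group.

\section{Problem definitions and known results}

\subsection{\minconv}

A change of signs turns minima into maxima. As in~\cite{cmww}, we work with the maximization version and two related decision problems. All sequences are indexed from $0$.

\defproblem{\maxconv}{Integer sequences $a,b$ of length $n$}
{Compute $(a\oplus^{\max}b)[x]=\max_{i+j=x}(a[i]+b[j])$ for every $0\le x<n$}

\defproblem{\maxconvupper}{Integer sequences $a,b,c$ of length $n$}
{Determine if $a[i]+b[j]\le c[i+j]$ whenever $i+j<n$}

\defproblem{\superadd}{An integer sequence $a$ of length $n$}
{Determine if $a[i]+a[j]\le a[i+j]$ whenever $i+j<n$}

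The reduction from \maxconv to \maxconvupper appears in~\cite{cmww} and in the work of Backurs et al.~\cite{bis}. It follows the block technique of Vassilevska Williams and Williams~\cite{vww}.

\subsection{\textsc{Knapsack}}

\defproblem{\knapsack}{A capacity $t$ and $n$ items $(w_i,v_i)$, with integer weights $w_i\ge1$ and values $v_i\ge0$}
{Compute the largest value of a set of items that weighs at most $t$}

In \uknapsack, each item may be packed any number of times. Bellman's dynamic program~\cite{bellman} solves both problems in time $\Oh(nt)$.

Cygan et al.\ reduce \knapsack to \maxconv by adapting Bringmann's algorithm for subset sum~\cite{bringmann}. They divide the items into layers by weight, split each layer at random, and control the parts with a concentration bound. Each part is then solved by repeated color coding, and the results are merged along a binary tree. Later variants of the method use recursive random splitting~\cite{bn,bdp}.

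The reduction was derandomized by Chan~\cite{chan26}. He generates a family of canonical subsets over dyadic intervals, computes a low-discrepancy coloring for this family, and recurses on the two color classes. Zhou~\cite{zhou} has since obtained a reduction for a stronger parameter, the largest item weight.

\section{Summary of new results}

We give a new proof of the main theorem of~\cite{cmww}.

\begin{theorem}\label{thm:main}
If one of the following statements holds for some $\eps>0$, then each of them holds for some $\eps>0$.
\begin{enumerate}
\item \maxconv is solvable in time $\Oh(n^{2-\eps})$.
\item \maxconvupper is solvable in time $\Oh(n^{2-\eps})$.
\item \superadd is solvable in time $\Oh(n^{2-\eps})$.
\item \uknapsack is solvable in time $\Oh((n+t)^{2-\eps})$.
\item \knapsack is solvable in time $\Oh((n+t)^{2-\eps})$.
\end{enumerate}
This is true for bounded-error randomized algorithms, and also for deterministic algorithms.
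\end{theorem}

The randomized statement is the one in~\cite{cmww}. The deterministic one follows from~\cite{cmww} together with~\cite{chan26}. We keep the original ring $5\Rightarrow4\Rightarrow3\Rightarrow2\Rightarrow1\Rightarrow5$ and prove its five steps, in this order, as Theorems~\ref{thm:binary}--\ref{thm:knapsack}. The proofs rely on no outside results.

The main contribution is the proof of $1\Rightarrow5$ in Section~\ref{sec:knapsack}, which uses none of the tools listed above. It builds on two known ideas. Grouping numbers by residue comes from the subset sum algorithm of Koiliaris and Xu~\cite{kx}. That idea alone does not suffice here, since a knapsack instance may have many items of the same weight and different values. For these we start from the standard fact that the best items of each weight can be packed first (see~\cite{kp,at}). We have not found in earlier work the balanced split that we derive from this fact (Lemma~\ref{lem:budget}), or its combination with residues.

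Section~\ref{sec:reductions} stays closer to~\cite{cmww}. Theorem~\ref{thm:binary} is the same standard argument. Theorems~\ref{thm:superadd} and~\ref{thm:upper} use variants of their gadgets that do not require the sequences to be made monotone. Theorem~\ref{thm:decision} keeps their blocks, but a single update rule replaces the two binary searches and the marking of violated indices.

The simplification affects the value of $\eps$. Theorems~\ref{thm:decision} and~\ref{thm:knapsack} each turn a saving of $\eps$ in the exponent into $\eps/3$, whereas the corresponding reductions in~\cite{cmww} retain $\eps/2$ and $\eps$. Chan's reduction also retains $\eps$. This makes no difference to Theorem~\ref{thm:main}.

\section{Preliminaries}

We adopt the conventions of~\cite{cmww}. Input numbers are integers in $[-W,W]$ with $W\ge1$, and all running times, including those in Theorem~\ref{thm:main}, suppress factors of $\mathrm{polylog}(W)$. Our reductions create only numbers polynomial in $n$, $t$ and $W$. The resulting overhead is covered by the notation $\Ot$, which hides polylogarithmic factors in these parameters. Time bounds $T$ are nondecreasing and at least linear, and logarithms are binary.

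Every call made by our reductions has a unique correct answer. If a reduction makes at most $q$ calls to a bounded-error algorithm, we repeat each call $\Oh(1+\log q)$ times and take the majority. By the union bound, all answers are then correct with probability at least $2/3$. Hence we may assume below that the given algorithm never errs.

\section{Main reductions}\label{sec:reductions}

\begin{theorem}[\uknapsack $\rightarrow$ \knapsack]\label{thm:binary}
Given a $T(n,t)$-time algorithm for \knapsack, we can solve \uknapsack in time $\Ot(T(n+n\log t,\,t))$.
\end{theorem}

\begin{proof}
Replace each item $(w,v)$ with the bundles $(2^jw,2^jv)$ for $0\le j\le\log t$. Any set of bundles represents a multiset of items with the same weight and value. Conversely, a feasible multiset uses each item at most $t$ times, so writing its multiplicities in binary turns it into a set of bundles.
\end{proof}

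\begin{theorem}[\superadd $\rightarrow$ \uknapsack]\label{thm:superadd}
Given a $T(n,t)$-time algorithm for \uknapsack, we can solve \superadd in time $\Ot(T(2n,2n))$.
\end{theorem}

\begin{proof}
Every inequality that involves $a[0]$ says just that $a[0]\le0$. We check this and then set $a[0]=0$. Adding $Wi$ to each $a[i]$ affects no inequality, so we may also assume that $a$ is nonnegative.

Put $t=2n$ and $D=t\cdot\max_i a[i]$. For each $1\le i<n$, create a \emph{light} item $(i,a[i])$ and a \emph{heavy} item $(t-i,D-a[i])$. We show that the optimum exceeds $D$ exactly when $a$ is not superadditive.

If $a[i]+a[j]>a[i+j]$, then $i,j\ge1$. The light items $i$ and $j$ and the heavy item $i+j$ together have weight $t$ and value greater than $D$.

Suppose that $a$ is superadditive. A feasible solution has at most $t$ items, so its value is at most $D$ if all of them are light. Otherwise it has exactly one heavy item $(t-m,D-a[m])$, since heavy items weigh more than $t/2$. Its light items then have some total weight $x\le m$. By superadditivity, their total value is at most $a[x]\le a[x]+a[m-x]\le a[m]$. Again the solution has value at most $D$.
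\end{proof}

\begin{theorem}[\maxconvupper $\rightarrow$ \superadd]\label{thm:upper}
Given a $T(n)$-time algorithm for \superadd, we can solve \maxconvupper in time $\Ot(T(4n))$.
\end{theorem}

\begin{proof}
Define a sequence $e$ of length $4n$ by setting, for $0\le i<n$,
\[
e[i]=-5W,\qquad e[n+i]=a[i]-3W,\qquad e[2n+i]=b[i],\qquad e[3n+i]=c[i]-3W .
\]
Consider the inequality $e[p]+e[q]\le e[p+q]$ for $p\le q$ and $p+q<4n$. It clearly holds if $p+q<n$. Otherwise its right side is at least $-4W$. Its left side is at most $-4W$ if $p<n$, and also if $n\le p\le q<2n$. The remaining pairs are $p=n+i$ and $q=2n+j$ with $i,j\ge0$ and $i+j<n$. For them the inequality reads $a[i]+b[j]\le c[i+j]$. Thus $e$ is superadditive if and only if $(a,b,c)$ is a YES-instance.
\end{proof}

In the next reduction, the decision algorithm only tells us which pairs of blocks are worth solving by brute force. Testing a subproblem before solving it is also the idea behind Chan's optimization technique~\cite{chan99}.

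\begin{theorem}[\maxconv $\rightarrow$ \maxconvupper]\label{thm:decision}
Given a $T(n)$-time algorithm for \maxconvupper and an integer $1\le s\le n$, we can solve \maxconv in time $\Ot\big((n/s)^2\,T(2s)+ns^2\big)$.
\end{theorem}

\begin{proof}
Adding $W$ to all entries shifts the output by $2W$, and appending zeros does not change the first $n$ outputs. So we may assume that the entries lie in $[0,2W]$ and that $s$ divides $n$. Cut the indices into \emph{blocks} of $s$ consecutive numbers. We claim that Algorithm~\ref{alg:conv} computes $c^*[x]=\max_{i+j=x}(a[i]+b[j])$ for all $0\le x\le 2n-2$.

\begin{algorithm}[ht]
\caption{$\textsc{Convolve}(a,b,s)$}\label{alg:conv}
\begin{algorithmic}[1]
\State $c[0,\dots,2n-2]:=0$
\For{$\Delta=2^{\lfloor\log (4W)\rfloor},\dots,4,2,1$}
  \For{each pair of blocks $I,J$}
    \If{$a[i]+b[j]\ge c[i+j]+\Delta$ for some $(i,j)\in I\times J$}
      \State $c[i+j]:=\max(c[i+j],\,a[i]+b[j])$ for each $(i,j)\in I\times J$
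    \EndIf
  \EndFor
\EndFor
\State \Return $c$
\end{algorithmic}
\end{algorithm}

The entries of $c$ never decrease, and $c\le c^*$ throughout. Once $I,J$ have been processed, we have $a[i]+b[j]<c[i+j]+\Delta$ on $I\times J$. Hence the round for $\Delta$ ends with $c^*-c<\Delta$ in every entry, and the last round ends with $c=c^*$.

It follows that each round starts with $c^*-c<2\Delta$; for the first round this holds because $c^*\le4W$. So within a round, no entry can jump by $\Delta$ or more twice. Every execution of line~5 causes such a jump. Line~5 therefore runs fewer than $2n$ times per round, at a cost of $\Oh(s^2)$ each.

Line~4 is the negation of a \maxconvupper instance of length $2s-1$. Its sequences are $a$ on $I$ and $b$ on $J$, both padded at the end with $-2W$, and $c+\Delta-1$ on $I+J$. Sums that involve the padding are at most $0$ and violate nothing. There are $(n/s)^2$ such tests in each of the $\Oh(\log(4W))$ rounds.
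\end{proof}

\section{The reduction from \knapsack to \maxconv}\label{sec:knapsack}

\begin{theorem}[\knapsack $\rightarrow$ \maxconv]\label{thm:knapsack}
Given a $T(n)$-time algorithm for \maxconv and an integer $1\le k\le\sqrt t$, we can solve \knapsack, for all capacities $0,\dots,t$ at once, in time $\Ot\big(n+t^2/k+k^2\,T(t+1)\big)$.
\end{theorem}

\subsection{Splitting the items}

Write $w(S)$ for the total weight of a set $S$. Sort the items of each weight by nonincreasing value, breaking ties arbitrarily. The position $1,2,\dots$ of an item in this order is its \emph{rank}. Call a set \emph{closed} if, with each item, it contains all items of the same weight and smaller rank.

Exchanging an item for one of the same weight and smaller rank loses no value. Hence every capacity has a closed optimal solution. A closed set that contains an item of weight $w$ and rank $r$ weighs at least $rw$, so we discard all items with $rw>t$. This leaves at most $t/w$ items of each weight $w$.

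We partition the remaining items into $k^2+k$ \emph{groups} and give each group a \emph{budget}:
\begin{align*}
A_j&=\{\text{items with rank}\le k\text{ and weight}\equiv j \ (\mathrm{mod}\ k^2)\}, && 0\le j<k^2, && \text{budget } t,\\
B_j&=\{\text{items with rank}> k\text{ and rank}\equiv j \ (\mathrm{mod}\ k)\}, && 0\le j<k, && \text{budget } t/k.
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.5,yscale=0.34]
\foreach \w/\h in {1/10,2/5,3/8,5/4,6/2,8/3,9/1,10/1}
  {\fill[black!20] (\w-1,0) rectangle (\w,\h);}
\draw[black!45] (0,0) grid (10,11);
\draw[very thick] (0,3) -- (10,3);
\foreach \r in {4,7,10} {
  \foreach \w in {1,...,10} {\node at (\w-0.5,\r-0.5) {\scriptsize$\bullet$};}
  \node[right] at (10,\r-0.5) {\small$B_1$};
}
\node[right] at (10,1.5) {\small groups $A_j$};
\node[below] at (5,0) {\small weight};
\node[left] at (0,5.5) {\small rank};
\end{tikzpicture}
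\caption{A closed set (shaded) and the group $B_1$ (dots) for $k=3$. In each column, at most a $1/k$ fraction of the shaded cells carry a dot.}\label{fig:ranks}
\end{figure}

\begin{lemma}\label{lem:budget}
If $S$ is closed and $w(S)\le t$, then $w(S\cap G)$ is within the budget of $G$ for every group $G$.
\end{lemma}

\begin{proof}
This is immediate for $G=A_j$. To an item of $S\cap B_j$ with rank $r$, assign the $k$ items of the same weight with ranks $r-k+1,\dots,r$ (see Figure~\ref{fig:ranks}). They exist because $r>k$, and they lie in $S$ because $S$ is closed. Two items of $B_j$ differ in weight, or differ in rank by at least $k$, so the assigned sets are disjoint. Therefore $k\cdot w(S\cap B_j)\le w(S)\le t$.
\end{proof}

\subsection{Solving and joining the groups}

For a group $G$ with budget $u$ and for $0\le x\le t$, let $P_G[x]$ be the largest value of a subset of $G$ that weighs at most $\min(x,u)$.

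\begin{lemma}\label{lem:tables}
All the arrays $P_G$ can be computed in total time $\Ot(t^2/k+k^2t)$.
\end{lemma}

\begin{proof}
In each group we run Bellman's algorithm in its list form~\cite{hs}, inserting the items \emph{from heaviest to lightest}. We keep a list $L$ of weight--value pairs, sorted by weight and initially equal to $\{(0,0)\}$. It has one pair for each weight up to the budget that is attained by a subset of the inserted items, and this pair records the best value of such a subset. To insert $(w,v)$, we merge $L$ with its copy shifted by $(w,v)$, drop the pairs over budget, and keep the better of any two pairs of equal weight. This takes time $\Oh(|L|)$. At the end, $P_G$ is obtained from $L$ by taking prefix maxima in time $\Oh(t)$.

Fix a weight $w\le t$. We bound the cost of inserting all items of this weight.
\begin{itemize}
\item At most $t/w$ of them lie in the groups $B_j$. There the budget gives $|L|\le t/k+1\le 2t/k$.
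\item At most $k$ of them lie in the groups $A_j$. When one is inserted into $A_j$, all earlier items weigh at least $w$, so a subset within the budget has $h\le t/w$ items. The weight of this subset is congruent to $hj$ modulo $k^2$. Hence $|L|\le(t/w+1)(t/k^2+1)\le 4t^2/(wk^2)$.
\end{itemize}
In both cases the cost is $\Oh(t^2/(wk))$. Summing over $w=1,\dots,t$ gives $\Ot(t^2/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
Sort the items, form the groups, and compute the arrays $P_G$ by Lemma~\ref{lem:tables}. Join them one after another, using $k^2+k-1$ convolutions of length $t+1$, and return
\[
P=P_{A_0}\oplus^{\max}\cdots\oplus^{\max}P_{A_{k^2-1}}\oplus^{\max}P_{B_0}\oplus^{\max}\cdots\oplus^{\max}P_{B_{k-1}} .
\]
This takes the stated time. For $x\le t$, the entry $P[x]$ is the maximum of $\sum_G P_G[x_G]$ over nonnegative integers $x_G$ that sum to $x$. The groups are disjoint, so each such sum is the value of a set that weighs at most $x$.

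Conversely, let $S$ be a closed optimal solution for capacity $x$, and choose integers $x_G\ge w(S\cap G)$ that sum to $x$. By Lemma~\ref{lem:budget}, each $P_G[x_G]$ is at least the value of $S\cap G$. Thus $P[x]$ is the optimum for capacity $x$.
\end{proof}

\subsection{Closing the ring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Factors polylogarithmic in $n$ and $t$ are absorbed by decreasing $\eps$. Theorems~\ref{thm:binary}, \ref{thm:superadd} and~\ref{thm:upper} give $5\Rightarrow4\Rightarrow3\Rightarrow2$. For $2\Rightarrow1$, Theorem~\ref{thm:decision} with $s=\lceil n^{1/3}\rceil$ gives time $\Ot(n^{2-\eps/3})$. For $1\Rightarrow5$, Theorem~\ref{thm:knapsack} with $k=\lfloor t^{\eps/3}\rfloor$ gives time $\Ot(n+t^{2-\eps/3})$. None of the reductions uses randomness.
\end{proof}

\section{Conclusions and future work}

Sorting and Bellman's algorithm are enough to reduce \knapsack to \maxconv. As in~\cite{cmww}, the reductions also transfer subpolynomial savings. If $T(n)=n^2/2^{\Omega(\sqrt{\log n})}$, then the choices $s=\lceil n^{1/3}\rceil$ and $k=\lfloor 2^{\gamma\sqrt{\log t}}\rfloor$, for a small constant $\gamma>0$, preserve a saving of this form around the ring.

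For the best exponent for \knapsack, one should still use the reductions of~\cite{cmww,chan26}, which run in time $\Ot(n+T(t))$. We leave open whether an explicit partition of the items, depending only on weights and ranks, can match that bound.

\end{document}
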